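\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ol}{\overline}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{Lower bounds for the length of curves of given width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 53A04, 52A40; Secondary: 52A38, 52A15.}
\keywords{Width, space curve, Cauchy-Crofton formula, Borsuk-Ulam theorem, escape path.}

\begin{document}

\begin{abstract}
We show that every closed curve of unit width in $\R^3$ is longer than $5.09$, which improves Ghomi's bound $\sqrt{\pi^2+16}=5.0862\ldots$. Together with an example, this determines the least length of such a curve to two decimal places. The proof combines a tilted form of the Cauchy-Crofton formula with four bitangent support planes of the curve. We also extend Ghomi's estimates, for both general and closed curves, to inequalities in $\R^n$ which are more than $81\%$ sharp in every dimension. In particular, a curve of unit width in $\R^n$ is longer than $n^{3/2}/\sqrt3$.
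\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How short can a loop of wire be, if it does not fit between any two parallel walls less than a unit apart? This problem of Zalgaller \cite{zalgaller:1994} asks for the least ratio of the length $L$ of a closed curve $\gamma\colon[a,b]\to\R^3$ to its \emph{width} $w$, the thickness of the thinnest slab which contains $\gamma$. Ghomi \cite[Thm. 1.1]{ghomi} proved that $L/w\geq\sqrt{\pi^2+16}=5.0862\ldots$ for closed curves, and $L/w\geq 3.7669$ in general. Our first result raises the former bound. We assume throughout that $w>0$.

\begin{thm}\label{thm:main1}
Every closed rectifiable curve in $\R^3$ satisfies
\begin{equation}\label{eq:main}
\frac{L}{w}>5.09.
\end{equation}
\end{thm}

Ghomi also found a closed curve with $L/w<5.1151$. In Section \ref{sec:example} we straighten that curve near its corners, as he suggested, and obtain $L/w<5.0995$. So the infimum of $L/w$ over closed space curves is $5.09\ldots$, and \eqref{eq:main} is more than $99.8\%$ sharp. We do not determine the exact infimum. For general space curves, Bartels, Choy, Wu and Li \cite{bcwl} recently constructed a candidate minimizer with $L/w=3.9051\ldots$. They also report attempts in Choy's thesis to improve Ghomi's closed curve by inserting line segments.

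Next we turn to higher dimensions, where the bounds for $L/w$ in \cite[Sec. 8.3]{ghomi} grow like $\sqrt n$. We replace them with the following.

\begin{thm}\label{thm:main2}
Every rectifiable curve in $\R^n$, $n\geq 3$, satisfies
\begin{equation}\label{eq:open}
\frac{L^2}{w^2}\geq 0.19+\sum_{k=1}^n k^2.
\end{equation}
If the curve is closed, then
\begin{equation}\label{eq:closed}
\frac{L^2}{w^2}\geq 1.9+\sum_{k=1}^n \big(2\lceil k/2\rceil\big)^2.
\end{equation}
In both cases, and for every $n$, the resulting bound for $L/w$ exceeds $\sqrt{2/3}>0.816$ times the optimal constant.
\end{thm}

H\aa stad, Linusson and W\"astlund \cite{hlw} had shown that $L/w\geq Cn^{3/2}/\sqrt{\log n}$. Later Nazarov proved that $L\geq Cn^{3/2}r$, where $r$ is the inradius of the convex hull of the curve \cite[Appendix]{ghomi-wenk}. His argument, which applies to the width as well, gives the right order of growth with a very small constant. Since $w\geq 2r$, Theorem \ref{thm:main2} shows that Nazarov's inequality holds with $C=2/\sqrt3$.

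Both proofs start from Ghomi's method, which rests on two observations of Wienholtz \cite{wienholtz}, see also \cite[Sec. 8]{sullivan}: a closed curve crosses one of its supporting slabs four times, and the lengths of its projections across and along that slab obey a Pythagorean inequality. For Theorem \ref{thm:main2} we find a slab which is crossed $n$ times (Section \ref{sec:alternation}). For Theorem \ref{thm:main1} we need further directions. The model for Ghomi's bound consists of four helical arcs on a cylinder of unit height and diameter, and it is about $1\%$ too thin in four oblique directions. In Section \ref{sec:directions} we locate the counterparts of these directions for an arbitrary short curve. They need not be symmetrically placed, and the Cauchy-Crofton formula, being even, cannot absorb the resulting odd terms. So in Section \ref{sec:crofton} we develop a version of that formula in which the lines of projection are slightly tilted. These ingredients are combined in Section \ref{sec:proof}.

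\section{Preliminaries: Projections and Planar Curves}

A \emph{curve} is a continuous map $\gamma\colon[a,b]\to\R^n$, and it is \emph{closed} if $\gamma(a)=\gamma(b)$. Rectifiable curves are parametrized by arclength. The orthogonal projection of $\gamma$ into a subspace has width at least $w$ in that subspace. We need two known facts.

\begin{lem}[{\cite[Lem. 2.2]{ghomi}}]\label{lem:pyth}
If $L_i$ are the lengths of the projections of a rectifiable curve into mutually orthogonal subspaces, then $L^2\geq\sum_i L_i^2$.
\end{lem}

\begin{lem}\label{lem:planar}
Rectifiable curves in $\R^2$ satisfy $L\geq 2.2782\,w$. If they are closed, then $L\geq\pi w$.
\end{lem}

The first bound is due to Zalgaller \cite{zalgaller:1961}, see also \cite{adhikari-pitman}, and the second to Barbier, see \cite[Cor. 2.4]{ghomi}. Further, a closed curve covers its projection into any line at least twice. So
\begin{equation}\label{eq:twice}
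\int_\gamma|\lan\gamma',u\ran|\geq 2w|u|\qquad\text{for all }u\in\R^n.
\end{equation}

In $\R^3$ we set $e(\phi):=(\cos\phi,\sin\phi,0)$ and $\kk:=(0,0,1)$, and write $v=\ol v+v_3\kk$, where $\ol v$ is horizontal. We also set $t^\pm:=\max\{\pm t,0\}$, and
\begin{gather*}
L_0:=\sqrt{\pi^2+16}=5.086217\ldots,\\
\alpha:=\pi/L_0=0.61766\ldots,\qquad \beta:=4/L_0=0.78643\ldots.
\end{gather*}
Thus $\alpha^2+\beta^2=1$ and $\pi\alpha+4\beta=L_0$. Functions of $\phi$ are $2\pi$-periodic, and are integrated over a period unless limits are shown.

\section{Alternating Support Hyperplanes}\label{sec:alternation}

For $n=3$ the next result is the theorem of Wienholtz, see \cite[Sec. 3]{ghomi}. In general it is a continuous form of the zigzag theorem of Chalendar, Fricain, Popov, Timotin and Troitsky \cite{cfptt}. We include a short proof.

\begin{thm}\label{thm:alternation}
Any curve $\gamma\colon[a,b]\to\R^n$ of positive width lies between two parallel hyperplanes which alternately contain $\gamma(t_0),\dots,\gamma(t_n)$, for some $t_0<\dots<t_n$.
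\end{thm}
\begin{proof}
The constants and the coordinates of $\gamma$ span an $(n+1)$-dimensional space of functions, which we endow with the maximum norm. For each odd $m$, the Borsuk-Ulam theorem gives an element $f_m$ of its unit sphere such that $\int_a^b (f_m)^mP=0$ for all polynomials $P$ of degree less than $n$. Passing to a subsequence, let $f_m\to f$. It suffices to show that $f$ takes the values $\pm1$ alternately at $n+1$ points.

If not, there is a polynomial $P$ of degree less than $n$ with $fP>0$ wherever $|f|=1$. So, for some small $\eps>0$ and all large $m$, we have $P\sgn f_m\geq\eps$ wherever $|f_m|\geq1-2\eps$, while $|f_m|\geq 1-\eps$ on a fixed interval. Hence $\int_a^b (f_m)^mP\geq c(1-\eps)^m-C(1-2\eps)^m$, for constants $c$, $C>0$. This is positive for large $m$, a contradiction.
\end{proof}

\section{A Tilted Cauchy-Crofton Inequality}\label{sec:crofton}

\subsection{Admissible functions}
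The \emph{odd part} of a function $h(\phi)$ is $\frac12(h(\phi)-h(\phi+\pi))$. For Lipschitz $h$, set $\nabla h:=he+h'e'$ and
$$
\Theta[h](\theta,\eta):=\big\lan\nabla h(\theta+\eta)+\nabla h(\theta+\pi-\eta),\,e'(\theta)\big\ran .
$$
If $h$ is $\C^{1,1}$ and $\rho:=h+h''$, then $(\nabla h)'=\rho e'$. So
\begin{equation}\label{eq:Theta}
\Theta[h](\theta,\eta)=\big\lan\nabla h(\phi_0)+\nabla h(\phi_0+\pi),e'(\theta)\big\ran+\int_{\theta-\eta}^{\theta+\eta}\rho(\phi)\cos(\phi-\theta)\,d\phi,
\end{equation}
where $\phi_0=\theta-\eta$. The same holds for $\phi_0=\theta+\eta$, with $\rho(\phi+\pi)$ in place of $\rho(\phi)$. We call a $\C^{1,1}$ function $h$ \emph{admissible}, with constants $\delta\leq0.017$ and $W\leq 1$, if
\begin{enumerate}
\item[(A1)] $0.018\leq\rho\leq0.663$ almost everywhere;
\item[(A2)] the odd part of $h$ is bounded by $\delta$, and $\int|\rho-\alpha|+2\pi\delta\leq W$;
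\item[(A3)] $\Theta[h](\theta,0.12)\geq0$ for all $\theta$.
\end{enumerate}
Set
$$
v(\phi,t):=e(\phi)+(4/\pi+t)\kk .
$$
The vectors $v(\phi,0)$ are the tangent directions of the helical model.

\begin{prop}\label{prop:crofton}
For every admissible $h$ there is a seminorm $q$ on $\R^3$ such that all closed rectifiable curves of unit width satisfy
\begin{equation}\label{eq:crofton}
\int_\gamma q(\gamma')\geq\frac12\int h-0.161\,\delta W.
\end{equation}
Furthermore $q(\kk)\leq0.07$, and for $|t|\leq1$,
\begin{equation}\label{eq:q}
q(v(\phi,t))\leq h(\phi)+\tfrac\pi4\delta|t|+0.0063\,t^2.
\end{equation}
\end{prop}
\begin{proof}
By (A1), $h$ is the support function of a convex body in the horizontal plane, whose signed distance function
$$
d(\xi):=\max_\phi\big(\lan\xi,e(\phi)\ran-h(\phi)\big)
$$
is locally $\C^{1,1}$ where $d>-0.018$. Since $h(\phi)+h(\phi+\pi)\geq0.036>2\delta$, we have $h>0$, or $d(0)<0$. So the equation $d(\xi)+d(-\xi)=0$ defines a centrally symmetric convex curve $C$. On this curve $|d|\leq\delta$, and therefore $C$ is $\C^{1,1}$. Along $C$ we may write
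$$
\nabla d(\xi)=e(\phi_+),\qquad\nabla d(-\xi)=-e(\phi_-),\qquad\phi_\pm=\theta\pm\eta,\qquad|\eta|<\pi/2,
$$
where $e(\theta)$ is the outward normal of $C$. With $d=d(\xi)$,
$$
\xi=\nabla h(\phi_+)+d\,e(\phi_+),\qquad-\xi=\nabla h(\phi_-+\pi)+d\,e(\phi_-).
$$
Adding these equations gives $\Theta[h](\theta,\eta)=0$. But $\Theta[h]$ increases strictly with $\eta$, and changes sign under $(\theta,\eta)\mapsto(\theta+\pi,-\eta)$. So $|\eta|\leq0.12$ by (A3). Differentiating the first equation with respect to the arclength $s$ of $C$ gives
\begin{equation}\label{eq:ode}
(\rho(\phi_+)+d)\,\dot\phi_+=\cos\eta,\qquad\dot d=\sin\eta.
\end{equation}
In particular $\phi_+$, and by symmetry $\phi_-$, increase strictly. Now lift $C$ to the centrally symmetric space curve $\Lambda:=\xi-\frac\pi4d\,\kk$, and set
$$
q(v):=\frac14\oint|\lan v,\dot\Lambda\ran|\,ds .
$$

By \eqref{eq:twice}, $\int_\gamma q(\gamma')$ is at least half the length of $\Lambda$. To estimate that length, note that $d$ and $\eta$ change sign under $\xi\mapsto-\xi$. So $\oint d\,\dot\theta=\oint d\cos\eta=0$, and $\oint d\,\dot\phi_+=\oint d\,\dot\eta=-\oint\eta\sin\eta$. Thus \eqref{eq:ode} yields
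$$
\int h=\int\rho=\oint(\cos\eta+\eta\sin\eta),
$$
and
$$
\alpha\oint\eta\sin\eta=\oint d\,(\rho(\phi_+)+d-\alpha)\,\dot\phi_+\leq\delta W.
$$
For $|\eta|\leq0.12$ we have
$$
|\dot\Lambda|=\sqrt{1+(\pi/4)^2\sin^2\eta}\geq\cos\eta+\eta\sin\eta-0.198\,\eta\sin\eta.
$$
Since $0.198/(2\alpha)<0.161$, we obtain \eqref{eq:crofton}. The same identities show that $C$ has length at most $\int\rho<4.17$. So, by the Cauchy-Schwarz inequality,
$$
q(\kk)=\frac\pi{16}\oint|\sin\eta|\leq\frac\pi{16}\sqrt{4.17\,\delta W/\alpha}<0.07.
$$

To prove \eqref{eq:q}, fix $\phi$ and set $A:=\lan v(\phi,0),\dot\Lambda\ran=\sin(\phi-\theta)-\sin\eta$. Then $A>0$ exactly when $\phi_+<\phi<\phi_-+\pi$ modulo $2\pi$, that is, on the half of $C$ which ends at the point $\xi_0$ where $\phi_+=\phi$. Hence $\frac14\oint\sgn(A)\dot\Lambda=\Lambda(\xi_0)$, and
$$
\lan\Lambda(\xi_0),v(\phi,t)\ran=h(\phi)-\tfrac\pi4d(\xi_0)\,t.
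$$
Since $|\lan t\kk,\dot\Lambda\ran|\leq B:=0.0941|t|$, it follows that
$$
q(v(\phi,t))\leq h(\phi)+\frac\pi4\delta|t|+\frac12\oint(B-|A|)^+ds .
$$
By symmetry the last term is the integral of $(B-|A|)^+$ over the half of $C$ where $|\phi-\theta|\leq\pi/2$. If $|A|\leq B$ there, then $|\sin(\phi-\theta)|\leq0.214$, and so $|A|\geq0.976|\phi-\phi_+|$. Further $1/\dot\phi_+\leq0.685$ by \eqref{eq:ode}. Thus that term is at most $0.685B^2/0.976\leq0.0063\,t^2$.
\end{proof}

\subsection{Varying the slope}
For $h$ and $q$ as above, and $v=v(\phi,t)$, set
$$
Q(\phi,t):=\big(q(v)-h(\phi)\big)-\big(|v|-\alpha-\beta v_3\big).
$$

\begin{lem}\label{lem:slope}
Let $\mu\geq0$ and $\mu':=\mu+\pi\delta/4$.
\begin{enumerate}
\item[(i)] If $\mu'\leq0.04$, then $\mu|t|+Q\leq2.54\,\mu'^2$ for all $t$.
\item[(ii)] If $\mu'\leq0.4$, then $\mu|t|+Q\leq2\mu'^2$ for $t\leq-0.3$.
\end{enumerate}
\end{lem}
\begin{proof}
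The convex function
$$
E(t):=|v|-\alpha-\beta v_3=\frac{\alpha^2t^2}{|v|+\alpha+\beta v_3}
$$
satisfies $E\geq0.1048\,t^2$ on $[-1,1/4]$ and $E\geq0.137\,t^2$ on $[-1,-0.3]$, because the denominator increases for $t\geq-1$. On these intervals the claims follow from \eqref{eq:q} by completing the square. Next, $E'\geq0.04+0.0126\,t$ on $[1/4,1]$, so the upper bound for $\mu|t|+Q$ given by \eqref{eq:q} decreases there in case (i). Finally $E'\geq0.12$ for $t\geq1$, and $E'\leq-0.5$ for $t\leq-1$. Since $q(\kk)\leq0.07$, it follows that $\mu|t|+Q$ decreases with $|t|$ in the remaining ranges.
\end{proof}

\subsection{Rounding corners}\label{subsec:round}
Suppose that $f+f''=c+\sum_iJ_i\delta_{\phi_i}$ as distributions, where $c$ is a bounded function, $\delta_{\phi_i}$ are finitely many unit point masses, and $J_i\geq0$. We call $c$ the \emph{density} and $J_i$ the \emph{atoms} of $f$. For $0<a\leq1/8$, set
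$$
B_a(t):=\frac{1-\cos\big((a-|t|)^+\big)}{2\sin a},\qquad f_a:=f+\sum_iJ_iB_a(\,\cdot-\phi_i).
$$
Then $f_a\geq f$ is $\C^{1,1}$. In $f_a+f_a''$ each atom $J_i$ is replaced by the constant $J_i/(2\sin a)$ on $[\phi_i-a,\phi_i+a]$. With $\omega(a):=\int B_a=a/\sin a-1$, we have
\begin{equation}\label{eq:round}
\int f_a=\int f+\omega(a)\sum_iJ_i,\qquad f_a=\frac1{2\sin a}\int_{-a}^af(\,\cdot+t)\,dt-B_a*c .
\end{equation}
Let $M[f]$ be the essential supremum of $\Theta[f](\,\cdot\,,0.12)$. Since $\int|B_a'|=\tan(a/2)$, the second formula in \eqref{eq:round} gives
\begin{equation}\label{eq:M}
M[f_a]\leq(1+\omega(a))M[f]+1.01\,a\sup|c|.
\end{equation}
Our admissible functions will have the form $h=\alpha-\lambda G$. Since $\Theta[\alpha](\theta,0.12)>0.147$, condition (A3) holds at $\theta$ whenever $\lambda\Theta[G](\theta,0.12)\leq0.147$.

\section{Four Oblique Directions}\label{sec:directions}

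In this section and the next we suppose, towards a contradiction, that $\gamma$ is a closed curve in $\R^3$ with $w=1$ and $L\leq5.09$. Then
\begin{equation}\label{eq:excess}
L-L_0<0.003783.
\end{equation}

\subsection{Normalization}
By Theorem \ref{thm:alternation}, $\gamma$ consists of four consecutive arcs $\gamma_j$, indexed modulo $4$, each of which crosses a slab containing $\gamma$. Orient them all from the same face of the slab to the other. Let $v=\pm\gamma'$ be the resulting unit tangent field, and set $E_j:=\int_{\gamma_j}v$. Then
$$
E_1+E_3=E_2+E_4,
$$
and the numbers $\lan E_j,\nu\ran\geq1$ coincide, where $\nu$ is a unit normal of the slab. Choose coordinates so that $\int_\gamma v=Z\kk$ with $Z>0$. Then $\ol E_{j+2}=-\ol E_j$, and Lemmas \ref{lem:pyth} and \ref{lem:planar} give $4\leq Z\leq\sqrt{L^2-\pi^2}<4.00481$. Since $\lan\nu,\kk\ran\geq4/Z$ and $|E_j|\leq L-3$,
\begin{equation}\label{eq:height}
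\lan E_j,\kk\ran\leq Z/4+2.09\sqrt{2-8/Z}<1.104.
\end{equation}

Proposition \ref{prop:crofton} will be used as follows. Let $N$ be a continuous positively homogeneous function on $\R^3$, and $h=\alpha-\lambda G$ be admissible. Suppose that
\begin{equation}\label{eq:dominate}
\lambda N(v(\phi,t))+Q(\phi,t)\leq\lambda G(\phi)\qquad\text{for all }\phi,\,t.
\end{equation}
Then $\lambda N(v)+q(v)+\beta v_3\leq|v|$ on all of $\R^3$. Integrating along $\gamma$ yields
\begin{equation}\label{eq:master}
L-L_0\geq\beta(Z-4)+\lambda\left(\int_\gamma N(v)-\frac12\int G\right)-0.161\,\delta W.
\end{equation}

\subsection{Existence}
Set
$$
p:=\frac{\pi}{4\sqrt2}=0.555360\ldots,\qquad U:=\sqrt{1+p^2}=1.14386\ldots.
$$

\begin{lem}\label{lem:negative}
For all $\theta$ and $0\leq s\leq1$,
$$
\int_\gamma\lan v,s\,e(\theta)+p\kk\ran^-\leq1.22\,(s-0.6)^++0.02.
$$
\end{lem}
\begin{proof}
The integrand is at most $(s-0.6)^+\lan v,e(\theta)\ran^-+(0.6|\ol v|-pv_3)^+$. Since $\int_\gamma\ol v=0$, Lemma \ref{lem:pyth} and \eqref{eq:twice} give
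$$
\int_\gamma\lan v,e(\theta)\ran^-=\frac12\int_\gamma|\lan v,e(\theta)\ran|\leq\frac12\sqrt{L^2-4^2-2^2}<1.22.
$$
Further $(\alpha+0.19\cdot0.6)^2+(\beta-0.19p)^2<1$. So
$$
0.19\,(0.6|\ol v|-pv_3)^+\leq|v|-\alpha|\ol v|-\beta v_3.
$$
The integral of the right side is at most $L-L_0$, and \eqref{eq:excess} completes the proof.
\end{proof}

\begin{prop}\label{prop:directions}
After a reflection of $\R^3$ fixing $\kk$, if necessary, there are angles $\theta_1,\dots,\theta_4$ such that the linear functions $f_k(v):=\lan v,e(\theta_k)+p\kk\ran$ satisfy
\begin{equation}\label{eq:switch}
\int_{\gamma_k\cup\gamma_{k+1}}|f_k(v)|+\int_{\gamma_{k+2}\cup\gamma_{k+3}}f_k(v)^-\geq2U.
\end{equation}
Furthermore, for some $\chi<\chi'<\chi+\pi$, the angles $\theta_1$, $\theta_3-\pi$ lie in $(\chi,\chi')$, while $\theta_2$, $\theta_4-\pi$ lie in $(\chi',\chi+\pi)$.
\end{prop}
\begin{proof}
Let $f:=\lan\,\cdot\,,e(\theta)+p\kk\ran$, and
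$$
g_j(\theta):=\int_{\gamma_j}f(v)^++\int_{\gamma_{j-1}\cup\gamma_{j+1}}f(v)^-,\qquad S_j:=\{\theta:g_j(\theta)\geq U\}.
$$
We claim that the closed sets $S_j$ cover the circle. Two subarcs of $\gamma$ lead from a minimum point of $f\circ\gamma$ to a maximum point, and $f$ gains at least $U$ along each. One runs in the sense of $\gamma_1$, $\gamma_3$, and the other in the sense of $\gamma_2$, $\gamma_4$. If the first misses the interior of $\gamma_1$ or of $\gamma_3$, then $\theta\in S_1\cup S_3$. Otherwise it contains $\gamma_2$ or $\gamma_4$. Then the second misses the interior of that arc, and $\theta\in S_2\cup S_4$.

By \eqref{eq:height} and Lemma \ref{lem:negative},
$$
g_j(\theta)\leq f(E_j)+\int_\gamma f(v)^-\leq\lan\ol E_j,e(\theta)\ran+1.122.
$$
So $\lan\ol E_j,e(\theta)\ran>0$ on $S_j$. Consequently $\ol E_1$, $\ol E_2$ are linearly independent, and we may assume that they are positively oriented. The lines orthogonal to them cut the circle into four arcs. The closed arc where $\lan\ol E_k,e\ran\geq0$ and $\lan\ol E_{k+1},e\ran\geq0$ is covered by $S_k\cup S_{k+1}$. One of its end points lies only in $S_k$, and the other only in $S_{k+1}$. So its interior contains a point $\theta_k\in S_k\cap S_{k+1}$. The left side of \eqref{eq:switch} equals $g_k(\theta_k)+g_{k+1}(\theta_k)$.
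\end{proof}

\subsection{Opposite pairs}
For $i=1,2$ write $\theta_i=\psi_i+\eps_i$ and $\theta_{i+2}=\psi_i+\pi-\eps_i$. Then $|\eps_i|<\pi/2$ and $0<\psi_2-\psi_1<\pi$. Set
\begin{gather*}
m_i:=\frac{f_i+f_{i+2}}2=pv_3+\sin\eps_i\,\lan v,e'(\psi_i)\ran,\qquad
l_i:=\frac{f_i-f_{i+2}}2=\cos\eps_i\,\lan v,e(\psi_i)\ran,\\
z_i:=m_i-|l_i|=\min\{f_i,f_{i+2}\},\qquad n_i^\sigma:=|m_i+\sigma l_i|+(m_i-\sigma l_i)^-,
\end{gather*}
where $\sigma=\pm1$. Let $\sigma_i=1$ on $\gamma_i\cup\gamma_{i+1}$, and $\sigma_i=-1$ on the other two arcs. Adding \eqref{eq:switch} for $k=i$ and $k=i+2$ gives
\begin{equation}\label{eq:pair}
\int_\gamma n_i^{\sigma_i}(v)\geq4U,\qquad\text{while}\qquad\int_\gamma m_i(v)=pZ.
\end{equation}
When one of these functions of $v$ is regarded as a function of $\phi$, we mean its value at $v(\phi,0)$. For instance $f_k(\phi)=\cos(\phi-\theta_k)+1/\sqrt2$, which is negative exactly within distance $\pi/4$ of $\theta_k+\pi$. Passing to $v(\phi,t)$ adds $pt$ to $f_k$, $m_i$, $z_i$, and leaves $l_i$ unchanged.

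\begin{lem}\label{lem:pair}
If $|c|\leq\tau$, then at every point of $\R^3$,
$$
\max_\sigma\,(n_i^\sigma+\sigma c)-\frac{m_i}2\leq\frac{|l_i|+|z_i|}2+\max_\sigma\,(\sigma l_i+\sigma c)+2(\tau-m_i)^+.
$$
\end{lem}
\begin{proof}
We drop the index and may assume that $l\geq0$. Note that $(m+l+|z|)/2=\max\{m,l\}$. If $m\geq l$, then $n^\sigma=m+\sigma l$. If $|m|\leq l$, then $n^{1}=2l$ and $n^{-1}-c=l-m-c\leq l+(\tau-m)$. If $m\leq-l$, then $n^\sigma+\sigma c\leq-2m+\tau$. In each case the claim follows.
\end{proof}

As a first application of \eqref{eq:master}, we show that the directions in each pair are not far from opposite.

\begin{lem}\label{lem:apriori}
For $i=1,2$ we have $|\sin\eps_i|\leq0.42$.
\end{lem}
\begin{proof}
Drop the index, and suppose that $s:=|\sin\eps|>0.42$. Let $N:=(|z|+3|l|)/2$. By \eqref{eq:pair}, Lemma \ref{lem:pair} with $\tau=0$, and Lemma \ref{lem:negative},
$$
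\int_\gamma N(v)\geq4U-pZ/2-2.44(s-0.6)^+-0.04.
$$
Since $N\leq(|f_i|+|f_{i+2}|-m)/2+|l|$, we have $\frac12\int N(\phi)\,d\phi\leq\sqrt2+2\cos\eps$.

The function $N(\phi)$ is piecewise of the form $\pm1/\sqrt8+\lan e(\phi),X\ran$ with $|X|\leq2$. So $M[N]\leq4.09$. Its odd part is bounded by $s/2$. Its atoms are at most $1/\sqrt2$ at each zero of $f_i$ or $f_{i+2}$, and $2\cos\eps$ at each zero of $l$, except that one of the latter becomes $4\cos\eps$ when $s>1/\sqrt2$. So they total at most $7.1$, and at most $4.25$ in any interval of length $1/4$. Set
$$
\lambda:=0.032,\qquad b:=0.502s+0.001,\qquad D_0:=2.54\lambda\,(p/2+\pi b/4)^2<0.037,
$$
and $G:=N_{1/8}+D_0$. By Section \ref{subsec:round}, $h=\alpha-\lambda G$ has $0.05<\rho<0.63$ and $\lambda M[G]<0.134$, and is admissible with $\delta=\lambda b$, $W=13\lambda$. Since $N(v(\phi,t))\leq N(\phi)+p|t|/2$, Lemma \ref{lem:slope}(i) gives \eqref{eq:dominate}. As $Z\geq4$ and $\beta>\lambda p$, \eqref{eq:excess} and \eqref{eq:master} yield
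\begin{multline*}
0.11822\geq4U-2p-\sqrt2-2\cos\eps-2.44(s-0.6)^+-0.04\\
-3.55\,\omega(1/8)-(\pi D_0+0.067b).
\end{multline*}
Here $4U-2p-\sqrt2>2.0505$ and $3.55\,\omega(1/8)<0.0093$. The last bracket is convex in $s$, and so is at most $0.154s$ on $[0.42,1]$, as one checks at the end points. Hence
$$
2\sqrt{1-s^2}+0.154s+2.44(s-0.6)^+>1.882.
$$
On $[0.42,0.6]$, however, the left side decreases from a value below $1.88$. For $s\geq0.6$ it is at most $\sqrt{4+2.594^2}-1.464<1.82$. This is a contradiction.
\end{proof}

\section{The Estimate in $\R^3$: Proof of Theorem \ref{thm:main1}}\label{sec:proof}

Now we use all four directions at once. Shifting the indices by one replaces $\psi_2-\psi_1$ with its supplement. So, after a rotation about $\kk$, we may assume that
$$
\psi_1=-x/2,\qquad\psi_2=\pi/2+x/2,\qquad0\leq x<\pi/2.
$$
Set $y:=\sqrt{2\eps_1^2+2\eps_2^2}$ and $R:=\sqrt{x^2+y^2}$. These numbers measure the asymmetry of the four directions. By Lemma \ref{lem:apriori}, $y\leq0.867$ and $\cos\eps_i\geq0.9075$. We choose parameters according to three cases:
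$$
\begin{array}{c|c|c|c}
&\text{Case I}&\text{Case II}&\text{Case III}\\
&R\leq0.52&R>0.52,\ x\leq1.3&x>1.3\\ \hline
\lambda&0.05&0.03&0.02\\
\tau&x/3&\min\{x/3,\,0.12\}&0.12\\
b&0.433y+0.005&0.501y+0.005&0.501y+0.005\\
(a,a')&(0.085,\,0.036)&(0.1,\,0.1)&(0.1,\,0.1)\\
m_0&0.3&0.167&0.167\\
W&18\lambda&23\lambda&23\lambda
\end{array}
$$
In each case $m_0\leq1/\sqrt2-|\sin\eps_i|-\tau$. Further set
$$
\delta:=\lambda b,\qquad u:=\tfrac\pi4(\tau+b),\qquad D_0:=2.54\lambda u^2,\qquad D:=2.54\lambda p\,(p+2u).
$$
Then
$$
\begin{array}{lllll}
\tau\leq0.174,&u\leq0.228,&D_0\leq0.007,&0.039\leq D\leq0.0715&\text{in Case I},\\
\tau\leq0.12,&u\leq0.44,&D_0\leq0.015,&D\leq0.061&\text{otherwise}.
\end{array}
$$

\subsection{Two auxiliary functions}
The first of these is
$$
F(\phi):=\max_{\sigma_1,\sigma_2=\pm1}\big(\sigma_1l_1+\sigma_2l_2+\sigma_1\sigma_2\tau\big).
$$
On the set $l_1l_2>0$, which has measure $\pi-2x$, we have $F=|l_1|+|l_2|+\tau$. Elsewhere $F=|l_1|+|l_2|-\tau+2(\tau-\min_i|l_i|)^+$. The last term vanishes beyond distance $\arcsin(\tau/0.9075)\leq1.11\tau$ from the four zeros of $l_1l_2$, and its integral is at most $4.44\tau^2$, by concavity of the sine. Since $2\cos\eps_i\leq2-0.98\eps_i^2$,
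\begin{equation}\label{eq:intF}
\frac12\int F\leq4-0.49y^2-2x\tau+2.22\tau^2.
\end{equation}
The function $F$ is $\pi$-periodic, with density $\pm\tau$. Its atoms total at most $\int(|l_1|+|l_2|)\leq8$, and hence at most $4$ in any interval shorter than $\pi$. In Cases I and II there are just four atoms, each at most $2$. Modulo $\pi$, they lie at $x/2-\vartheta_2$ and $\pi/2-x/2+\vartheta_1$, where $\tau\leq\vartheta_i\leq1.11\tau$. So they are more than $0.5$ apart, and in Case I they lie within $x/6$ of the multiples of $\pi/2$.

Next consider
$$
H_0(\phi):=\frac{|l_1|+|l_2|}2+\max\left\{\frac{|z_1-z_2|}2,\ \frac{|z_1+z_2|}2+D\right\}.
$$
The odd part of $z_i$ is $\sin\eps_i\lan e(\phi),e'(\psi_i)\ran$. So the odd part of $H_0$ is bounded by
\begin{equation}\label{eq:b0}
b_0:=\frac12\max_\pm\big|\sin\eps_1\,e'(\psi_1)\pm\sin\eps_2\,e'(\psi_2)\big|\leq y\sqrt{\frac{1+\sin x}8}.
\end{equation}
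We replace $H_0$ by a slightly larger function with simpler atoms. Note that $m_i(\phi)>0.28$, so $f_i(\phi)$ and $f_{i+2}(\phi)$ are never both small or negative. Thus the set $I:=\{z_1z_2\geq0\}$ consists of four disjoint intervals, possibly degenerate, whose end points are the eight zeros of the $f_k$. Their lengths are $|x\pm(\eps_1-\eps_2)|$ and $|x\pm(\eps_1+\eps_2)|$. So $I$ has measure $2S$, where
\begin{equation}\label{eq:S}
S=\max\{x,|\eps_1-\eps_2|\}+\max\{x,|\eps_1+\eps_2|\}\leq\max\{2x,\ x+y,\ \sqrt2\,y\}.
\end{equation}
Our second function is
$$
H:=\sum_i\frac{|l_i|+|z_i|}2+T=\sum_k\left(\frac{f_k}4+f_k^-\right)+T,
$$
where $T(\phi):=(D-0.66\dist(\phi,I))^+$.

The difference $H_0-(H-T)$ equals $D$ on $I$, and $(D-\min_i|z_i|)^+$ elsewhere. At distance $t\leq0.11$ from its zeros, $0.66t\leq|f_k|\leq0.75t$, and at greater distance $|f_k|>D$. Since $D/0.66\leq0.109$, it follows that
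\begin{equation}\label{eq:HH}
H_0\leq H\leq H_0+0.12D.
\end{equation}
Direct integration gives
\begin{equation}\label{eq:intH}
\frac12\int H=2\sqrt2+\frac12\int T\leq2\sqrt2+DS+3.031D^2.
\end{equation}
The density of $H$ is $T\pm1/\sqrt2$ on $I$, and $T$ elsewhere. Each of the eight zeros contributes an atom $1/\sqrt2-0.66$ at that zero, and an atom $0.66$ within distance $0.109$ of it. The zeros of $f_if_{i+2}$ are more than $0.7$ apart. So the atoms of $H$ total $4\sqrt2$, and at most $\sqrt2$ in any interval of length $0.2$.

Finally we claim that
\begin{equation}\label{eq:MH}
M[H_{a'}]\leq2.52.
\end{equation}
Let $A(\phi)$ be the set of $k$ with $f_k(\phi)<0$, modified as follows: if $\phi\notin I$ and $T(\phi)>0$, then the nearest point of $I$ is a zero of some $f_j$, and we switch the membership of $j$. Then, piecewise,
$$
H=\frac14\sum_kf_k-\sum_{k\in A}f_k+P,
$$
where $P=|f_j|+T$ at the modified points, and $P\in\{0,D\}$ elsewhere. We have $0\leq P\leq0.082$ and $|P'|\leq0.12$. The sets $A(\theta+0.12)$ and $A(\theta+\pi-0.12)$ are disjoint. So the first harmonics in this formula contribute $\lan\frac12\sum_k\pm e(\theta_k),e'(\theta)\ran\leq2$ to $\Theta[H]$. Thus $M[H]\leq2+0.24(1/\sqrt2+0.082)+0.24<2.43$, and \eqref{eq:M} gives \eqref{eq:MH}.

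\subsection{Admissibility}
Set
$$
G:=F_a+H_{a'}+D_0,\qquad h:=\alpha-\lambda G.
$$

\begin{lem}
The function $h$ is admissible with constants $\delta$ and $W$.
\end{lem}
\begin{proof}
We have $\delta<0.014$ and $W\leq0.9$. By \eqref{eq:round}, \eqref{eq:b0} and \eqref{eq:HH}, the odd part of $G$ is bounded by
$$
(1+\omega(a'))(b_0+0.06D)+\omega(a')(1/\sqrt2+D)\leq b.
$$
Further
$$
\frac1\lambda\left(\int|\rho-\alpha|+2\pi\delta\right)\leq1.002(8+4\sqrt2)+\sqrt2\,S+\int T+2\pi(\tau+b+D_0).
$$
This is below $18$ in Case I, where $S\leq1.04$, and below $23$ otherwise, since $S\leq\pi$. So (A2) holds. Also $\rho\leq\alpha+\lambda(1/\sqrt2+\tau)<0.663$. It remains to check the lower bound in (A1), and (A3). Since $F_a$ is $\pi$-periodic, \eqref{eq:Theta} and \eqref{eq:MH} give
\begin{equation}\label{eq:ThetaG}
\Theta[G](\theta,0.12)\leq2.57+J(\theta),
\end{equation}
where $J(\theta)$ is the sum of the atoms of $F$ at distance less than $a+0.12$ from $\theta$.

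In Cases II and III the atoms of $F$ in an interval of length $0.44$ total at most $2$ and $4$ respectively. So (A3) follows from \eqref{eq:ThetaG}. Moreover $\lambda$ times the total of all atoms in an interval of length $0.2$ is at most $0.109$. Thus $\rho\geq\alpha-0.91\lambda-0.109/(2\sin0.1)>0.04$.

In Case I, call the intervals of radius $a$ about the atoms of $F$ \emph{windows}. Call the intervals of radius $x/2+y/\sqrt2+0.145$ about the odd multiples of $\pi/4$ \emph{zones}. Each zone contains one component of $I$. Outside the zones $T=0$, $H_{a'}=H$, and exactly one $f_k$ is negative. Both families are invariant under translation by $\pi$, and the distance between them is at least
$$
\pi/4-(2x/3+y/\sqrt2)-0.23>0.05.
$$
In a window, $\rho\geq\alpha-\lambda(\tau+D_0)-\lambda/\sin a>0.019$. In a zone, the two atoms of size $0.66$ are at least $2D/0.66>2a'$ apart, so $\rho\geq\alpha-0.97\lambda-0.76\lambda/(2\sin a')>0.04$. Elsewhere $\rho>0.6$. This proves (A1).

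If $Y:=[\theta-0.12,\theta+0.12]$ misses the windows, then (A3) holds at $\theta$ by \eqref{eq:ThetaG}. Suppose that $Y$ meets a window. That window has length $0.17$ and is flanked by gaps longer than $0.05$. So a subset of $Y$ of measure $0.05$ lies outside all windows and zones, and some end point $\phi_0$ of $Y$ lies outside the zones. If $f_k(\phi_0)<0$, then $f_{k+2}(\phi_0+\pi)<0$, and
$$
|\nabla h(\phi_0)+\nabla h(\phi_0+\pi)|=\lambda\Big|\frac12\sum_je(\theta_j)-e(\theta_k)-e(\theta_{k+2})\Big|\leq2\lambda b_0<0.023.
$$
Now \eqref{eq:Theta} gives $\Theta[h](\theta,0.12)\geq-0.023+0.05\cdot0.6\cos0.12>0$.
\end{proof}

\subsection{The main inequality}
Define
$$
N(v):=\max_{\sigma_1,\sigma_2=\pm1}\Big(n_1^{\sigma_1}+n_2^{\sigma_2}+\sigma_1\sigma_2\frac\pi4\tau v_3\Big)-\frac{m_1+m_2}2 .
$$
For the signs in \eqref{eq:pair}, $\sigma_1\sigma_2$ alternates along the arcs $\gamma_j$. So $\int_\gamma\sigma_1\sigma_2v_3=0$, since $E_1+E_3=E_2+E_4$. Hence
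\begin{equation}\label{eq:intN}
\int_\gamma N(v)\geq8U-pZ.
\end{equation}
On the other hand, at $v(\phi,t)$ we have $\frac\pi4\tau v_3=\tau+\frac\pi4\tau t$. So two applications of Lemma \ref{lem:pair} give
\begin{multline*}
N(v(\phi,t))\leq F+\frac\pi4\tau|t|+\frac{|l_1|+|l_2|}2\\
+\max\left\{\frac{|z_1-z_2|}2,\ \frac{|z_1+z_2|}2+p|t|\right\}+4(-pt-m_0)^+,
\end{multline*}
where the functions on the right are evaluated at $\phi$.

Suppose that $pt\geq-m_0$. Since $\lambda(p+u)\leq0.04$, we may apply Lemma \ref{lem:slope}(i) with $\mu'=\lambda u$ and with $\mu'=\lambda(p+u)$. This gives $\lambda N+Q\leq\lambda(F+H_0+D_0)$. If $pt<-m_0$, then $t<-0.3$, and Lemma \ref{lem:slope}(ii) gives
$$
\lambda N+Q\leq\lambda(F+H_0)+2\lambda^2(5p+u)^2-4\lambda m_0\leq\lambda(F+H_0),
$$
because $\lambda(5p+u)^2\leq2m_0$ in all three cases. So \eqref{eq:dominate} holds.

Now we substitute \eqref{eq:round}, \eqref{eq:intF}, \eqref{eq:intH} and \eqref{eq:intN} in \eqref{eq:master}. Using $Z\geq4$, $\beta>\lambda p$, and $8U-4p-2\sqrt2-4>0.10104$, we obtain
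$$
L-L_0\geq\lambda\,(0.10104-\Phi),
$$
where
$$
\Phi:=\Omega+DS+3.031D^2+\pi D_0+0.161\,bW-0.49y^2-2x\tau+2.22\tau^2.
$$
Here $\Omega:=4\omega(a)+2\sqrt2\,\omega(a')$ is below $0.0055$ in Case I, and below $0.0114$ otherwise. To contradict \eqref{eq:excess} it is enough to show that
\begin{equation}\label{eq:goal}
\Phi\leq0.025,\qquad\Phi\leq-0.026,\qquad\Phi\leq-0.089
\end{equation}
in Cases I, II, and III respectively.

\subsection{Conclusion}
In Case I we have $u\leq0.262x+0.341y+0.004$ and $D\leq D_1:=0.04+0.037x+0.048y$. Expanding,
$$
\Phi\leq0.0111+D_1S+0.01x+0.076y-0.388x^2+0.083xy-0.436y^2.
$$
By \eqref{eq:S}, $\Phi-0.0111$ is then bounded by the largest of
\begin{gather*}
0.09x+0.076y-0.314x^2+0.179xy-0.436y^2,\\
0.05x+0.116y-0.351x^2+0.168xy-0.388y^2,\\
0.01x+0.133y-0.388x^2+0.136xy-0.368y^2.
\end{gather*}
Each of these concave polynomials has maximum below $0.013$ on $\R^2$. So $\Phi<0.0241$.

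Next consider Case II with $x\leq0.36$. Then $x<y$, so $S\leq\sqrt2R$. Further $\tau=x/3$, $u\leq0.473R+0.004$, $D\leq0.0239+0.0401R$, and $0.42x^2+0.49y^2\geq0.455R^2$. Since $R>0.52$,
$$
\Phi\leq0.014+0.097R-0.339R^2<-0.027.
$$

In the rest of Case II, and in Case III, we have $x\geq0.36$, $\tau=0.12$, and $\lambda\leq0.03$. So $u\leq0.0982+0.3935y$ and $D\leq0.0319+0.0334y$, while $S\leq2\max\{x,y\}$. Thus
$$
\Phi\leq0.0494+0.081y-0.449y^2+(0.064+0.067y)\max\{x,y\}-0.24x.
$$
If $y\geq x$, which happens only in Case II, then $y\geq0.36$ and
$$
\Phi\leq-0.037+0.145y-0.382y^2<-0.034.
$$
If $y<x$, then the coefficient of $x$ is $-(0.176-0.067y)<0$. In Case II, $R>0.52$ and $x\geq0.36$ imply that $x\geq0.52-y^2/0.88$. So
$$
\Phi\leq-0.042+0.116y-0.249y^2<-0.028.
$$
In Case III, $x>1.3$ gives $\Phi\leq-0.179+0.169y-0.449y^2<-0.16$. This establishes \eqref{eq:goal}, and completes the proof of Theorem \ref{thm:main1}.\qed

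\section{A Closed Curve with $L/w<5.0995$}\label{sec:example}

The following curve is a modification of the one in \cite[Sec. 5]{ghomi}, along the lines of the note which ends that section. Set
$$
t_0:=\tan\tfrac14-\tfrac14,\qquad\ell:=\tfrac\pi4+t_0=0.7907\ldots,\qquad a:=\frac1{2\cos\frac14}>0.516.
$$
Let $c(t):=e(t)/2$ for $\frac14\leq t\leq\frac\pi2-\frac14$, and extend $c$ with constant velocity at both ends to $[-t_0,\frac\pi2+t_0]$. Then $c$ has length $\ell$, and runs from $a\,e(0)$ to $a\,e(\pi/2)$. By Taylor's formula, $c(t)-e(t)/2$ has nonnegative coordinates for $0\leq t\leq\pi/2$. The arc $c(t)+\frac{t+t_0}{2\ell}\kk$, together with its images under the reflections in the two vertical coordinate planes, forms a closed curve $\Gamma$ of length $4\sqrt{1+\ell^2}<5.0995$.

\begin{prop}
The curve $\Gamma$ has width $1$.
\end{prop}
\begin{proof}
The height of $\Gamma$ is $1$. By its symmetries, it suffices to show that the range of $\lan\Gamma,u\ran$ has length at least $|u|$ when $u=e(\theta)+s\kk$, with $0\leq\theta\leq\pi/4$ and $s\geq0$. Comparing points of opposite arcs, we see that this length is at least
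$$
g(t,t'):=\lan c(t)+c(t'),e(\theta)\ran+s\,\frac{t-t'}{2\ell}
$$
for all $t$, $t'$. If $s\geq\ell$, then $g(\frac\pi2+t_0,-t_0)\geq a+s\geq|u|$. So let $s=\ell\sin\eta$, where $0\leq\eta\leq\pi/2$. If $\theta\geq0.9\eta$, then $\eta<0.873$, and
$$
g(\theta+0.9\eta,\theta-0.9\eta)\geq\cos(0.9\eta)+0.9\eta\sin\eta\geq1+0.38\eta^2\geq|u|.
$$
If $\theta\leq0.9\eta$, then $\sin(\eta-\theta/2)\geq2a\sin(\theta/2)$. With $X:=\sin^2\eta$, this yields
\begin{align*}
g(\eta,-t_0)&\geq a\cos\theta+\frac{\cos(\eta-\theta)+\eta\sin\eta}2\\
&\geq a+\frac{\cos\eta+\eta\sin\eta}2\geq1.016+\frac X4+\frac{X^2}{48}.
\end{align*}
The last expression exceeds $1.0086+0.2743X\geq\sqrt{1+\ell^2X}=|u|$.
\end{proof}

\section{Higher Dimensions: Proof of Theorem \ref{thm:main2}}

Let $\gamma$ be a rectifiable curve in $\R^n$, and take the hyperplanes given by Theorem \ref{thm:alternation}. The projection of $\gamma$ into their normal line has length at least $nw$. If $\gamma$ is closed and $n$ is odd, then $\gamma(t_0)$ and $\gamma(t_n)$ lie on different hyperplanes, so there is one more crossing. Thus for closed curves that length is at least $2\lceil n/2\rceil w$. Let $L'$ be the length of the projection of $\gamma$ into one of the hyperplanes, a curve of width at least $w$. By Lemma \ref{lem:pyth},
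$$
L^2\geq L'^2+n^2w^2,\qquad\text{and}\qquad L^2\geq L'^2+\big(2\lceil n/2\rceil\big)^2w^2\quad\text{if $\gamma$ is closed}.
$$
Now \eqref{eq:open} follows by induction from Lemma \ref{lem:planar}, since $2.2782^2>5.19$. Similarly \eqref{eq:closed} follows from Theorem \ref{thm:main1}, since $5.09^2>25.9$.

It remains to compare these bounds with examples. The standard basis of $\R^{n+1}$ spans a regular $n$-simplex with edge length $\sqrt2$. Suppose that the coordinates of $u\in\R^{n+1}$ sum to zero and differ by at most $1$. Then, by convexity, $|u|^2\leq\max_kk(n+1-k)/(n+1)$. So the width of the simplex is given by $w^{-2}=(n+1)/4$ for odd $n$, and $w^{-2}=n(n+2)/(4n+4)$ for even $n$.

An edge path through all the vertices therefore has $L^2/w^2\leq n^2(n+1)/2$, while the sum in \eqref{eq:open} exceeds $n^2(n+1)/3$. An edge cycle through all the vertices has $L^2/w^2=n(n+1)(n+2)/2$ for even $n$, and $(n+1)^3/2$ for odd $n$. The sum in \eqref{eq:closed} equals $n(n+1)(n+2)/3$ and $(n+1)(n^2+2n+3)/3$ respectively. In every case the ratio is at least $2/3$, which completes the proof.\qed

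\begin{note}
Suppose that $\gamma\subset\R^n$ has unit width. Place $m$ copies of it in mutually orthogonal subspaces of $\R^{mn}$, and translate them so that they are joined end to end. The resulting curve has length $mL$ and width at least $1/\sqrt m$. Further, the optimal constant $C_n:=\inf L/w$ in $\R^n$ increases with $n$. It follows that $C_n/n^{3/2}$ converges to its infimum. By the estimates above, the limit lies between $1/\sqrt3$ and $1/\sqrt2$. We do not know its value.
\end{note}

\end{document}
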